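# A Short Proof of the Diversity-Multiplexing Trade-off of Multi-Access Amplify-Forward Relaying

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper gives a short, self-contained proof of the theorem of Chen, Azarian and Laneman on the diversity-multiplexing trade-off of two users who share an amplify-forward relay. Achievability follows from one inequality: the $3/2$ power of the channel determinant dominates a product of scalar factors whose inverse moments can be integrated one at a time. The inequality yields both segments of the trade-off, with no change of fading variables and no optimization over exponential orders, and it applies to every even block length of at least four. A direct converse covers all codebooks and all admissible relay gains.

## I. Introduction

### *A. Motivation*

In the multi-access amplify-forward (MAF) protocol, two users transmit throughout a block, and a half-duplex relay repeats in the second half what it heard in the first. Chen, Azarian and Laneman [1] showed that the diversity-multiplexing trade-off (DMT) of this protocol is $\min\{2-3r,\,3-6r\}$, where $r$ is the multiplexing gain of each user. For $r\ge 1/3$ this meets the upper bound for the multi-access relay channel [5], so a linear relay is optimal there. The formula is simple, but its derivation draws on several earlier analyses and treats the two segments by different arguments. This paper obtains both from one elementary calculation.

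### *B. Related Research*

The DMT was introduced in [2] and extended to multi-access channels in [3]. The proof in [1] builds on [3]–[5]. It takes the single-user error exponent from the analysis of non-orthogonal amplify-forward relaying in [4]. For the event that both users are in error, it rotates the direct fading coefficients, finds a piecewise linear exponent conditioned on the user-relay links, and then optimizes over those links. Later work, such as [8] and [9], quotes the result. We know of no other proof. Our comparisons refer to the arXiv text of [1]; we have not examined its journal version.

The closest simplifications are the bounds for triangular channel matrices of Yang and Belfiore [6] and of Sreeram, Birenjith and Kumar [7]. They recover the single-user exponent quickly, but they are not tight for the two-user error event (see Section III).

Several of our ingredients are standard. The equivalent matrix channel appears in [4], [6], and the split into error types in [3]. The Gaussian pairwise error bound and the use of Fano's inequality on a deep fade follow [2]. Keeping only the dominant terms of the determinant is also done in [4]. Raising a union bound to a fractional power is Gallager's device [10], which is applied to multi-antenna fading channels in [11].

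### *C. Summary of Results*

We prove the theorem of [1] in both directions, including the endpoints. The new step is to multiply two lower bounds on the channel determinant, each coming from a single minor, with weights $1/2$ and $1$. The average over the fading then reduces to the integrability of $|z|^{-p}$ near the origin of the complex plane for $p<2$. No earlier DMT result is used. From information theory we need only Fano's inequality and the maximum-entropy property of the Gaussian distribution [12].

## II. Model and Protocol

### *A. Notation*

Logarithms are to base two, $\mathbf H^*$ is the conjugate transpose of $\mathbf H$, and $\|\mathbf H\|_F$ is its Frobenius norm. We write $f\,\dot\le\,\rho^{-d}$ if $\limsup_{\rho\to\infty}\log f/\log\rho\le -d$. The relation $\dot\ge$ is defined with $\liminf$, and $\doteq$ means that both hold. The symbol $C$ denotes a finite constant that depends only on a parameter $\theta\in(0,1)$ and may change from line to line.

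### *B. Model*

We use the model of [1]. Let $a_i$, $c_i$ and $g$ be the fading coefficients from user $i$ to the destination, from user $i$ to the relay, and from the relay to the destination. These are $h_{i,d}$, $h_{i,r}$ and $h_{r,d}$ in [1]. Put $\mathbf c=(c_1,c_2)$ and $\mathbf h=(a_1,a_2,c_1,c_2,g)$. The five coefficients are independent $\mathcal{CN}(0,1)$ variables, constant over a block of fixed length $l=2n$. The destination knows them and the users do not. All noise samples are independent $\mathcal{CN}(0,1)$.

Each user has $M\ge2$ equally likely messages and average power at most $\rho\ge1$ per symbol. Its multiplexing gain is $r$, which means $M\doteq\rho^{lr}$. Codebooks may be drawn at random and revealed to the destination, in which case power and error probability are averaged over the draw. *Gaussian codebooks* have independent $\mathcal{CN}(0,\rho)$ entries. The probability that some message is decoded wrongly is $P_{\mathcal E}$.

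### *C. Multi-Access Amplify-Forward*

For $1\le j\le n$, the relay and the destination receive

$$
\begin{aligned}
y_r[j]&=c_1x_1[j]+c_2x_2[j]+z_r[j],\\
y_d[j]&=a_1x_1[j]+a_2x_2[j]+z_d[j],\\
y_d[j+n]&=a_1x_1[j+n]+a_2x_2[j+n]+g\,b\,y_r[j]+z_d[j+n].
\end{aligned}
$$

The relay gain $b$ may depend on $\mathbf c$ and $\rho$, and is known to the destination. It is *admissible* if

$$
|b|^2\le\frac{\rho}{1+\rho\|\mathbf c\|^2}.\tag{1}
$$

In particular, $|b|\,\|\mathbf c\|\le1$. The DMT of the protocol is the largest $d$ for which $P_{\mathcal E}\,\dot\le\,\rho^{-d}$ can be attained.

Set $\sigma=(1+|bg|^2)^{1/2}$ and $\beta=bg/\sigma$. Pairing the symbols at times $j$ and $j+n$ gives

$$
\begin{bmatrix}y_d[j]\\ y_d[j+n]/\sigma\end{bmatrix}
=\sum_{i=1}^2\mathbf G_i\begin{bmatrix}x_i[j]\\ x_i[j+n]\end{bmatrix}+\mathbf z[j],
\qquad
\mathbf G_i=\begin{bmatrix}a_i&0\\ \beta c_i&a_i/\sigma\end{bmatrix},\tag{2}
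$$

where, given $\mathbf h$, the $\mathbf z[j]$ are independent $\mathcal{CN}(\mathbf 0,\mathbf I)$. The channel seen by the first $k$ users is $\mathbf H_k$, where $\mathbf H_1=\mathbf G_1$ and $\mathbf H_2=[\mathbf G_1\ \ \mathbf G_2]$. Put

$$
D_k=\det(\mathbf I+\rho\,\mathbf H_k\mathbf H_k^*).
$$

For any matrix $\mathbf H$ with two rows, the Cauchy–Binet formula gives

$$
\det(\mathbf I+t\,\mathbf H\mathbf H^*)=1+t\|\mathbf H\|_F^2+t^2\sum_\mu|\mu|^2,\tag{3}
$$

where $\mu$ runs over the $2\times2$ minors of $\mathbf H$.

*Theorem 1 (Chen, Azarian and Laneman):* For $0\le r\le1/2$, the DMT of the MAF protocol is

$$
d(r)=\min_{k=1,2}\,(k+1-3kr)=
\begin{cases}2-3r,&0\le r\le \frac13,\\[2pt] 3(1-2r),&\frac13\le r\le\frac12.\end{cases}
$$

More precisely:

(a) Let $l\ge4$. Gaussian codebooks with joint maximum-likelihood (ML) decoding achieve $P_{\mathcal E}\,\dot\le\,\rho^{-d(r)}$ for every admissible gain with $|b|^2\ge1/(1+\|\mathbf c\|^2)$. This includes the full-power gain, for which (1) is an equality.

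(b) For every even $l$, all codebooks, admissible gains and decoders satisfy $P_{\mathcal E}\,\dot\ge\,\rho^{-d(r)}$.

*Proof of (a):* Fix $\theta\in(0,1)$ and $k\in\{1,2\}$. We first show that

$$
E\big[D_k^{-3\theta/2}\big]\le C\rho^{-(k+1)\theta}.\tag{4}
$$

The matrix $\mathbf H_k$ has the $2\times2$ minor $a_k^2/\sigma$. It also has the $k\times k$ minor $\beta\Delta_k$, where $\Delta_1=c_1$ and $\Delta_2=a_1c_2-a_2c_1$. Hence, by (3),

$$
D_k^{1/2}\ge\rho\,|a_k|^2/\sigma,\qquad D_k\ge\rho^k|\beta\Delta_k|^2.\tag{5}
$$

Let $\kappa=1+\|\mathbf h\|^2$. The lower and upper bounds on $|b|$ give, respectively,

$$
|\beta|^2=\frac{|g|^2}{|b|^{-2}+|g|^2}\ge\frac{|g|^2}{\kappa},
\qquad
\sigma^2\le1+\frac{|g|^2}{\|\mathbf c\|^2}\le\frac{\kappa}{\|\mathbf c\|^2}.
$$

Multiply the two inequalities in (5), and use $\|\mathbf c\|\ge|c_2|$ for $k=1$ and $\|\mathbf c\|\ge|c_1|$ for $k=2$. Almost surely,

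$$
D_k^{3/2}\ge\rho^{k+1}\kappa^{-3/2}\,V_k,\tag{6}
$$

where

$$
V_1=|g|^2|a_1|^2|c_1|^2|c_2|,\qquad
V_2=|g|^2|a_1|^2|a_2|^2|c_1|\,\Big|c_2-\frac{a_2c_1}{a_1}\Big|^2 .
$$

The density of $\mathbf h$ is $\pi^{-5}e^{-\|\mathbf h\|^2}$, and $\kappa^{3\theta/2}\le Ce^{\|\mathbf h\|^2/2}$. Therefore

$$
E\big[D_k^{-3\theta/2}\big]\le C\rho^{-(k+1)\theta}\int_{\mathbb C^5}V_k^{-\theta}\,e^{-\|\mathbf h\|^2/2}\,d\mathbf h .
$$

For $0\le p<2$ and every $w\in\mathbb C$, splitting at $|z-w|=1$ shows that

$$
\int_{\mathbb C}|z-w|^{-p}e^{-|z|^2/2}\,dz\le\frac{2\pi}{2-p}+2\pi.\tag{7}
$$

Apply (7) first to $c_2$ and then to the other four coordinates, each time with $p\in\{0,\theta,2\theta\}$. The integral over $\mathbb C^5$ is finite, which proves (4).

Now condition on $\mathbf h$, and consider a competing message pair that is wrong for exactly the users $1,\dots,k$. Its codewords differ from the transmitted ones by independent vectors $\boldsymbol\delta[j]\sim\mathcal{CN}(\mathbf 0,2\rho\mathbf I_{2k})$, $1\le j\le n$. By the Gaussian tail bound, it is at least as likely as the transmitted pair with probability at most

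$$
E\exp\Big(-\frac14\sum_{j=1}^n\|\mathbf H_k\boldsymbol\delta[j]\|^2\Big)
=\det\Big(\mathbf I+\frac\rho2\mathbf H_k\mathbf H_k^*\Big)^{-n}\le\Big(\frac4{D_k}\Big)^n .
$$

There are fewer than $M^k$ such competitors. The probability that the ML decoder selects one of them is thus at most

$$
\min\Big\{1,\Big(\frac{4M^{k/n}}{D_k}\Big)^{n}\Big\}\le\Big(\frac{4M^{k/n}}{D_k}\Big)^{3\theta/2},\tag{8}
$$

because $0<3\theta/2\le n$. An error for user 2 alone is bounded by exchanging the users. Averaging (8) by means of (4) and adding the three error types gives

$$
P_{\mathcal E}\le C\sum_{k=1}^2\big(M^{3k/l}\rho^{-(k+1)}\big)^{\theta}\doteq\rho^{-\theta d(r)}.
$$

Letting $\theta\uparrow1$ proves (a). ■

*Proof of (b):* Again fix $\theta\in(0,1)$ and $k\in\{1,2\}$. Put $u=M^{\theta/l}$ and $\eta=(1-2^{-2\theta/l})/36$. Since $M\ge2$, we have $1+36\eta u^2\le u^2$. Consider the deep fade

$$
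\mathcal F=\big\{\rho|a_i|^2\le\eta u^k\ \text{ for }1\le i\le k,\quad \rho|g|^2\le\eta u^2\big\}.
$$

The squared magnitudes are independent unit exponentials, and $k^2+2=3k$ for $k=1,2$. Hence

$$
\Pr(\mathcal F)\doteq\rho^{-k(1-k\theta r)-(1-2\theta r)}=\rho^{-(k+1-3k\theta r)}.\tag{9}
$$

Fix $\mathbf h\in\mathcal F$. Since $|\beta|\,\|\mathbf c\|\le|g|$ and $\sigma\ge1$,

$$
\rho\|\mathbf H_k\|_F^2\le2\rho\sum_{i\le k}|a_i|^2+\rho|g|^2\le5\eta u^2 .
$$

It follows that

$$
\det(\mathbf I+4\rho\,\mathbf H_k\mathbf H_k^*)\le(1+36\eta u^2)^k\le u^{2k}.\tag{10}
$$

Indeed, for $k=2$, each of the two eigenvalues of $4\rho\mathbf H_2\mathbf H_2^*$ is at most $20\eta u^2$. For $k=1$, use (3), whose last term is $16\rho^2|a_1|^4/\sigma^2\le16\eta u^2$.

If $k=1$, reveal the message of user 2 to the destination and subtract its signal from (2). In either case, $M^k$ equally likely messages remain, sent over $n$ uses of the channel $\mathbf H_k$ with white noise. The time-averaged second-moment matrix of the input has trace at most $4\rho$, so it is dominated by $4\rho\mathbf I$. By the Gaussian maximum-entropy bound and the concavity of $\log\det$, the mutual information between these messages and the destination's observations is at most

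$$
n\log\det(\mathbf I+4\rho\,\mathbf H_k\mathbf H_k^*)\le 2nk\log u=\theta\log M^k .
$$

Let $q$ be the probability, given $\mathbf h$, of decoding these messages wrongly, and let $\phi$ be the binary entropy function. Fano's inequality and $\log M^k\ge1$ give

$$
(1-\theta)\log M^k\le\phi(q)+q\log M^k\le(\phi(q)+q)\log M^k .
$$

Thus $\phi(q)+q\ge1-\theta$, which forces $q\ge q_\theta$ for a constant $q_\theta>0$ depending only on $\theta$. Consequently $P_{\mathcal E}\ge q_\theta\Pr(\mathcal F)$. By (9), letting $\theta\uparrow1$ and taking the better value of $k$ proves (b). ■

## III. Discussion

The following observations relate the proof to earlier analyses. None of them is needed for Theorem 1.

1) Both segments of the trade-off come from (6). The power $\rho^{k+1}$ gives the intercept $k+1$. The exponent $3/2$, applied to the rate threshold $M^{k/n}\doteq\rho^{2kr}$, gives the slope $-3k$. The same exponent explains the block length, since (8) needs only $n\ge3/2$.

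2) The rotation and the two-stage exponent calculation in [1] serve to handle the difference $a_1c_2-a_2c_1$. Here that difference is only a translation of $c_2$, and (7) does not depend on the translation.

3) The triangular bound [6, Theorem 1] adds the trade-off of the direct link to that of the relayed link at twice the rate. With the two users regarded as one two-antenna source, it gives $2(1-2r)+\max\{1-4r,0\}$. This is below $d(r)$ for $1/5<r<1/2$. The minor $\beta\Delta_2$, which couples the direct and relayed paths, supplies the missing diversity.

4) The gain suggested as an example in [1] minimizes the outage probability. Outage means that $D_k<M^{k/n}$ for $k=1$ or $k=2$, in some ordering of the users. By (4) and Markov's inequality, the full-power gain has outage probability $\dot\le\,\rho^{-d(r)}$. By (10), the event $\mathcal F$ implies outage for every admissible gain. The minimum outage probability therefore also has exponent exactly $d(r)$.

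5) Deterministic codebooks achieve the same trade-off. Drawing the entries with variance $\rho/4$ changes only the constants in the proof of (a). By Markov's inequality, each codebook then exceeds average power $\rho$ with probability at most $1/4$, and the error probability exceeds four times its mean with probability at most $1/4$. Some pair of codebooks avoids all three events.

## IV. Conclusion

The DMT of the two-user MAF protocol follows from two minors of the channel matrix and one integral in the plane. Their weighted product controls the single-user and two-user error events together, and Gaussian codebooks of length four attain the resulting exponent. One explicit fading event for each segment shows that no codebook or admissible relay gain does better.
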